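\documentclass[preprint,aps,prd]{revtex4}
\usepackage{amsmath,bm,slashed}

\begin{document}

\title{Pair Production of Heavy Quarkonium and $B_c^{(*)}$ Mesons in Gluon Fusion:\\ Spin Amplitudes and the NNLO Threshold Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the leading threshold singularity of the next-to-next-to-leading-order (NNLO) cross sections for $gg\to J/\psi J/\psi$, $\eta_c\eta_c$, $B_c\bar B_c$ and $B_c^*\bar B_c^*$, and for the bottomonium analogs. Existing calculations stop at next-to-leading order, where the Coulomb singularities cancel. We show that a relative correction $K\alpha_s^2/\beta^2$ survives at NNLO, with $\beta$ the meson velocity. We obtain $K$ for arbitrary quark masses by solving the four-body Coulomb problem to second order. For $J/\psi$ and $\Upsilon$ pairs, $K=0.0222$ in the $2^{++}$ channel, $-0.894$ in the $0^{++}$ channel and $0.0187$ in the spin sum. We also derive two short formulas that give the leading-order amplitudes for all polarizations, energies and mass ratios.
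\end{abstract}

\maketitle

\section{Introduction}

The production of heavy quarkonium involves a hard scale, at which the quarks are created, and softer scales, at which they bind. Nonrelativistic QCD (NRQCD) separates the two into short-distance coefficients and long-distance matrix elements (LDMEs) \cite{BBL}. For S-wave mesons, the leading term in the internal velocity $v$ is the color-singlet mechanism (CSM). Its only nonperturbative input is the radial wave function at the origin, $R(0)$.

Pair production has long been used to test this picture. Double gluon fragmentation in the color-octet mechanism (COM) was considered in Ref.~\cite{BFP}, and the CSM in Refs.~\cite{Qiao,Baranov,QSS}. Li, Zhang and Chao \cite{LZC} gave leading-order (LO) predictions for $J/\psi$, $\eta_c$, $\Upsilon$, $\eta_b$ and $B_c^{(*)}$ pairs, with analytic results for equal quark masses. Later work added all the LO octet channels \cite{HK}, polarized gluons \cite{LPSS} and relativistic corrections near threshold \cite{HJKrel}. Next-to-leading-order (NLO) results now exist for $J/\psi$ pairs \cite{SHC,HJK}, $\Upsilon$ pairs \cite{HJKups} and $B_c^{(*)}$ pairs \cite{CCQ}. Ref.~\cite{CCQ} also gives the spin-summed LO matrix elements for unequal masses. Helicity amplitudes are available for $\gamma\gamma\to B_c^{(*)}\bar B_c^{(*)}$ \cite{CYQ} and for gluon fusion into light mesons \cite{HKRS}.

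Much of the cross section lies at small pair mass, where $\beta=\sqrt{1-4M^2/\hat s}$ is small. Here $M$ is the meson mass. In open heavy-quark production this region receives large Coulomb corrections $(\alpha_s/\beta)^n$ \cite{BCFMS}. For $B_c$ pairs, Chen, Chen and Qiao found that the $1/\beta$ terms cancel in the NLO correction \cite{CCQ}. To our knowledge, it was not known whether this cancellation persists, and no NNLO term has been calculated for these processes.

In this paper we show that the cancellation fails at NNLO, and we calculate the surviving singularity. We first need the Born amplitudes resolved in spin, and we derive them for all kinematics. We do not calculate the less singular parts of the NNLO correction.

Section II sets up the Born amplitudes and the Coulomb correction. Section III gives the coefficients, and Section IV is a summary. The algebra and the integrals are worked out in the Appendix.

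\section{The formulations}

\subsection{Color-singlet part}

Meson $A$ consists of a quark 1 ($b$) and an antiquark 2 ($\bar c$). Meson $B$ consists of a quark 3 ($c$) and an antiquark 4 ($\bar b$). We put
\begin{equation}
M=m_b+m_c,\quad x=m_b/M,\quad y=1-x,\quad \kappa=xy,\quad \eta=x-y .
\end{equation}
In units of $\sqrt{\hat s}/2$, the gluon momenta are $k_{1,2}=(1,0,0,\pm1)$. The meson momenta are $P,P'=(1,\pm\bm P)$, with $\bm P=(p,0,\zeta)$ and $|\bm P|=\beta$. We also use
\begin{equation}
m=\sqrt{1-\beta^2},\qquad \omega_\pm=1\pm\zeta,\qquad D=\omega_+\omega_- .
\end{equation}
The gluon polarizations are proportional to $\bm\epsilon_1=(1,i,0)$ and $\bm\epsilon_2=(1,\pm i,0)$, for $J_z=2$ and $J_z=0$ respectively. Parity gives the other two configurations.

We charge-conjugate the $c$ line, so that both lines have the form $\bar u(P)\cdots v(P')$. The amplitude is then a $4\times4$ matrix on two spins. The spin singlet, with projector $\Pi$, represents a pseudoscalar meson, and the triplet represents a vector meson. Unprimed Pauli matrices act on the $b$ line and primed ones on the $c$ line. Splitting $\bm\sigma$ with respect to $\bm P$, we define
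\begin{gather}
\bm\Sigma=\bm\sigma_\perp+m\bm\sigma_\parallel,\qquad \Sigma_\pm=\Sigma_x\pm i\Sigma_y,\qquad Z=\Sigma_z,\nonumber\\
Q=\bm P\cdot\bm\Sigma,\qquad S=m+Q,\qquad G=pZ-\zeta\Sigma_+ .
\end{gather}
Up to a phase, the LO amplitude is
\begin{equation}
{\cal M}^{ab}=\delta^{ab}\,\frac{\pi\alpha_s^2|R(0)|^2}{N_cM\hat s\,\kappa^2}\,\langle A|T_{J_z}|B\rangle ,
\label{norm}
\end{equation}
where, as derived in Appendix 1,
\begin{align}
\frac D2\,T_2={}&\Big[2C_F-\frac{m^2(1+\zeta^2)}{N_cD}\Big]\Sigma_+\Sigma_+'-2C_F\,GG'\nonumber\\
&+\frac py\,\Sigma_+(2C_F\eta Q'-N_c\zeta Z')-\frac px\,(2C_F\eta Q+N_c\zeta Z)\Sigma_+',
\label{T2}\\
\frac D2\,T_0={}&\frac{1+\zeta^2}{N_cD}\,SS'-8C_Fm^2\,\Pi\nonumber\\
&+\frac1y\,S(2C_F\eta Q'-N_cx\zeta Z')-\frac1x\,(2C_F\eta Q+N_cy\zeta Z)S' .
\label{T0}
\end{align}
For $N_c=3$ the cross section is
\begin{equation}
\frac{d\hat\sigma}{d\hat t}=\frac{\pi\alpha_s^4|R(0)|^4}{2304\,M^2\hat s^4\kappa^4}\sum_{J_z=0,2}|\langle A|T_{J_z}|B\rangle|^2 ,
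\end{equation}
with a further factor $1/2$ for identical mesons. Quarkonium pairs correspond to $x=1/2$. For $\eta_c\eta_c$ and $\eta_b\eta_b$, the graphs in which each meson comes from its own quark line add
\begin{equation}
\Delta T_0=\sum_\pm\frac4{\omega_\pm^2},\qquad
\Delta T_2=-\sum_\pm\frac{4p^2}{\omega_\pm^2(\omega_\pm^2+p^2)} .
\label{ann}
\end{equation}

We have compared these formulas with three published results.
\begin{itemize}
\item For $B_c\bar B_c$ one sets $\sigma_i\sigma_j'\to-\delta_{ij}$. The result reproduces Eq.~(5) of Ref.~\cite{CCQ} term by term.
\item For $J/\psi J/\psi$, the spin sum $\frac94\sum|T|^2$ equals $256+480m^2+83m^4-38m^6+6m^8$ at $\zeta=0$, and $16(16+90\zeta^2+243\zeta^4)$ at $m=0$. Both agree with Ref.~\cite{LPSS}.
\item For $\eta_c\eta_c$ we reproduce the formula of Ref.~\cite{LZC} at threshold and at $m=\zeta=0$. The term $18144\,ts^5$, which appears twice there, must be counted once.
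\end{itemize}

\subsection{Color-octet part}

Coulomb exchange between the two pairs can turn two color octets into two singlets. This effect is perturbative and, unlike the COM, needs no new LDME.

We work at fixed order in $\alpha_s$ and leading order in $v$, which corresponds to $v,\alpha_s\ll\beta\ll1$. We use the standard threshold expansion \cite{BS,BCFMS}. In it, a loop gives $\alpha_s/\beta$ only if it is a Coulomb exchange with potential momentum, $(k^0,\bm k)\sim(M\beta^2,M\beta)$. Hard and soft loops, and radiation from the incoming gluons, give $\alpha_s$ times logarithms. Ultrasoft gluons couple at leading power to the total color of the four quarks, which is zero. Derivatives in the source and non-Coulomb potentials cost powers of $\beta$.

The terms $(\alpha_s/\beta)^n$ are therefore contained in $\Psi(0)^{T}C$. Here $C$ is the tree amplitude for four quarks at rest. $\Psi(0)$ is the two-meson scattering wave function at the origin for the Hamiltonian
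\begin{equation}
H=\sum_i\frac{\bm p_i^2}{2m_i}+V,\qquad V=\alpha_s\sum_{i<j}\frac{t_{ij}}{r_{ij}},\qquad t_{ij}=\bm T_i\cdot\bm T_j .
\end{equation}

Let $|1\rangle$ be the color state in which (12) and (34) are singlets, and $|\tilde1\rangle$ the one in which (14) and (23) are singlets. The unnormalized state
\begin{equation}
|8\rangle=t_{13}|1\rangle=\tfrac12\big(|\tilde1\rangle-|1\rangle/N_c\big)
\label{eight}
\end{equation}
has both (12) and (34) in octets. On total singlets one has $t_{12}=t_{34}$, $t_{13}=t_{24}$, $t_{14}=t_{23}$ and $t_{12}+t_{13}+t_{14}=-C_F$. Moreover $t_{13}^2=C_F/(2N_c)-t_{13}/N_c$, and $t_{12}$ equals $-C_F$ on $|1\rangle$ and $1/(2N_c)$ on $|8\rangle$. It follows that
\begin{align}
V|1\rangle&=\alpha_s\big(-C_FY|1\rangle+W|8\rangle\big),\nonumber\\
V|8\rangle&=\alpha_s\Big[\frac{C_F}{2N_c}W|1\rangle+\Big(\frac Y{2N_c}-\frac W{N_c}-\frac{N_c}2U\Big)|8\rangle\Big],
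\label{color}
\end{align}
where
\begin{equation}
Y=\frac1{r_{12}}+\frac1{r_{34}},\qquad U=\frac1{r_{14}}+\frac1{r_{23}},\qquad W=\frac1{r_{13}}+\frac1{r_{24}}-U .
\end{equation}

The free two-meson state is $\Phi=\psi(r_{12})\psi(r_{34})e^{i\bm k\cdot\bm R}$, where $\bm R$ is the separation of the mesons. By Eq.~(\ref{color}),
\begin{equation}
\Psi=\Phi|1\rangle+\alpha_s(E-H+i0)^{-1}W\Phi|8\rangle .
\end{equation}
To second order we need only one insertion of $V$ in the resolvent, together with the cusp \cite{Kato}
\begin{equation}
\psi(r)=\psi(0)\,[1-C_F\alpha_s\mu r+O(r^2)],\qquad \mu=\kappa M .
\end{equation}
The binding energy and the $O(r^2)$ term first enter at third order in $\alpha_s\sim v$. The result thus holds for any S-wave level.

We continue the relative velocity to imaginary values, $2\beta=iw$ with $w>0$, and write $(E-H)^{-1}=-\int_0^\infty d\tau\,e^{(E-H)\tau}$. The free kernel times the plane wave is then a normalized Gaussian measure on the paths $\bm r_i=\bm w_i\tau+\bm\xi_i(\tau)$, with
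\begin{equation}
\bm w_{1,2}=-\bm w_{3,4}=\frac{\bm w}2,\qquad
\langle\xi_i^k(\tau)\xi_j^l(\tau')\rangle=\delta_{ij}\delta^{kl}\,\frac{\min(\tau,\tau')}{m_i} .
\end{equation}
This gives
\begin{align}
\frac{\Psi(0)}{\psi(0)^2}={}&|1\rangle-\alpha_s\int_0^\infty\! d\tau\,\big\langle W\,[1-C_F\alpha_s\mu(r_{12}+r_{34})]\big\rangle\,|8\rangle\nonumber\\
&+\alpha_s\int_{0<\tau_1<\tau_2}\! d\tau_1d\tau_2\,\big\langle W(\tau_2)V(\tau_1)\big\rangle\,|8\rangle .
\label{series}
\end{align}
The second-order terms involve four pure numbers,
\begin{equation}
I_X=w^2\!\int_{\tau_1<\tau_2}\!\langle W(\tau_2)X(\tau_1)\rangle\quad(X=W,U,Y),\qquad
I_\psi=w^2\mu\!\int\! d\tau\,\langle W\,(r_{12}+r_{34})\rangle .
\end{equation}

To state their values, we label the pairs that connect the two mesons as follows.
\begin{equation}
\begin{array}{c|cccc}
a&13&24&14&23\\\hline
\text{sign }s_a&+&+&-&-\\
\text{reduced mass }\mu_a/M&\ xy\ &\ xy\ &\ x/2\ &\ y/2\ \\
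\rho_a^2&y^2&x^2&y/2&x/2
\end{array}
\end{equation}
Let $\gamma_{ab}$ be the sum of $1/m_i$ over the particles common to the pairs $a$ and $b$. In Appendix 2 we show that $\int d\tau\,\langle W\rangle=\ln(4\kappa)/w$ and that
\begin{align}
I_W&=\sum_bs_bL_b,\qquad I_U=L_{14}+L_{23},\nonumber\\
L_b&=\frac2\pi\int_{1/\mu_b}^\infty\! dB\,\ln(\mu_bB)\sum_a\frac{s_a}{B-\gamma_{ab}}\arctan\frac{B-\gamma_{ab}}{\sqrt{B/\mu_a-\gamma_{ab}^2}},
\label{L}\\
I_Y&=-\frac{16}\pi\sum_as_a\sqrt{\frac\mu{\mu_a}}\int_0^1\!dz\;{}_2F_1\big(-\tfrac12,\tfrac12;\tfrac32;\rho_a^2z^2\big),
\label{IY}\\
I_\psi&=-\frac{16}\pi\sum_as_a\sqrt{\frac\mu{\mu_a}}\;{}_2F_1\big(-\tfrac12,-\tfrac12;\tfrac32;\rho_a^2\big).
\label{Ipsi}
\end{align}
All four are finite and real.

Define $C_1=\langle1|C\rangle$ and $\tilde C=\langle\tilde1|C\rangle$. By Eq.~(\ref{eight}), the source enters only through
\begin{equation}
d=\frac{\langle8|C\rangle}{\langle1|C\rangle}=\frac12\Big(\frac{\tilde C}{C_1}-\frac1{N_c}\Big).
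\end{equation}
Returning to $w=-2i\beta$, we obtain the most singular term at each order:
\begin{align}
\frac{\cal M}{{\cal M}_{\rm LO}}&=1-\frac{i\alpha_s}{2\beta}\,d\ln4\kappa-\frac{\alpha_s^2}{4\beta^2}\,a_2,\nonumber\\
a_2&=\frac{C_F}{2N_c}I_W+d\Big(\frac{I_Y}{2N_c}-\frac{I_W}{N_c}-\frac{N_c}2I_U+C_FI_\psi\Big).
\label{amp}
\end{align}
Since $d$ is real at tree level, the one-loop term drops out of the NLO cross section. This explains the cancellation found in Ref.~\cite{CCQ}. The first Coulomb singularity of the cross section is
\begin{equation}
\boxed{\;\frac{d\hat\sigma}{d\hat\sigma_{\rm LO}}\bigg|_{\rm Coulomb}=1+K\,\frac{\alpha_s^2}{\beta^2},\qquad
K=\frac{d^2\ln^24\kappa}4-\frac{a_2}2\; .}
\label{main}
\end{equation}
The omitted NNLO terms are at most of order $\alpha_s^2/\beta$, up to logarithms.

It remains to find $d$. Four-quark sources at rest also occur in tetraquark production \cite{T4c}; we derive them here to fix the relative signs. Setting $\beta=0$ and $N_c=3$ in Eqs.~(\ref{T2}) and (\ref{T0}) gives $C_1$, and Appendix 1 gives $\tilde C$:
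\begin{equation}
\begin{array}{lll}
J_z=2:\quad&C_1=\frac{14}3\sigma_+\sigma_+',\quad&\tilde C=0,\\[1mm]
J_z=0:&C_1=\frac23-\frac{64}3\Pi,&\tilde C=-4 .
\end{array}
\label{source}
\end{equation}
The first line has total spin 2 and the second has total spin 0. Neither depends on the mass ratio.

For a single flavor we subtract the amplitude with the two antiquarks interchanged:
\begin{equation}
C_1\to C_1-{\cal X}\tilde C,\qquad \tilde C\to\tilde C-{\cal X}C_1,
\end{equation}
where ${\cal X}$ interchanges their spins. It equals $+1$ for total spin 2. For spin 0, the matrices $1$, $2\Pi$ and $1-2\Pi$ describe the singlet pairings (14)(23), (12)(34) and (13)(24). The last is odd under ${\cal X}$, so ${\cal X}$ interchanges $1$ and $2\Pi$. Hence, for identical quarks,
\begin{equation}
J_z=2:\ \ \tilde C=-C_1;\qquad
J_z=0:\ \ C_1=\tfrac23-\tfrac{40}3\Pi,\ \ \tilde C=\tfrac{20}3-\tfrac43\Pi .
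\label{ident}
\end{equation}

\section{The numerical results and conclusions}

For equal masses, $\ln4\kappa=0$. Interchanging the particles 1 and 2 reverses the sign of $W$ and leaves the Gaussian measure unchanged. Therefore $I_Y=I_\psi=0$ and $I_U=-I_W/2$, and
\begin{equation}
K=-\frac{I_W}2\Big(\frac29+\frac5{12}\,d\Big).
\label{Keq}
\end{equation}
Substituting $B=1/(\mu_bz^2)$ in Eq.~(\ref{L}), we find
\begin{align}
I_W&=\frac{32}\pi\int_0^1\frac{dz}z\ln\frac1z\left[\frac{\arccos z}{1-z^2}+{\rm arccot}\,z-\frac{\pi-4\arcsin(z/2)}{1-z^2/2}\right]\nonumber\\
&=4\ln^22-\frac{7\pi^2}3+\frac{64}\pi\sum_{n\ge0}\frac{b_n}{(2n+1)^2}=0.7994\ldots,
\label{IW}
\end{align}
where $\sum_nb_nz^{2n+1}=2\arcsin(z/2)/(1-z^2/2)$. The series converges geometrically, and its sum is $1.075341$.

For unequal masses, Eqs.~(\ref{L})--(\ref{main}) are the exact result. As an illustration we take $m_b=3m_c$. A hand evaluation, by power series and a four-point Gauss rule with weight $\ln(1/z)$, gives
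\begin{equation}
I_W\simeq0.94,\qquad I_U\simeq-0.86,\qquad I_Y\simeq-0.32,\qquad I_\psi\simeq-0.42 .
\end{equation}
Table~\ref{tab} lists the coefficients.

\begin{table}
\caption{Threshold channels and NNLO coefficients. The LO weight is $\frac94\sum|T|^2$. The first three rows also apply to bottomonium. In the last three rows, only $K$ depends on the choice $m_b=3m_c$.}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
Final state & $J^{PC}$ & LO weight & $d$ & $K$\\\hline
$J/\psi J/\psi$ & $2^{++}$ & 784 & $-2/3$ & $I_W/36=0.0222$\\
$J/\psi J/\psi$ & $0^{++}$ & 3 & $29/6$ & $-161I_W/144=-0.894$\\
$\eta_c\eta_c$ & $0^{++}$ & 361 & $-43/114$ & $-89I_W/2736=-0.0260$\\\hline
$B_c^*\bar B_c^*$ & $2^{++}$ & 784 & $-1/6$ & $-0.073$\\
$B_c^*\bar B_c^*$ & $0^{++}$ & 3 & $-19/6$ & $0.68$\\
$B_c\bar B_c$ & $0^{++}$ & 961 & $-13/186$ & $-0.091$\\
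\hline\hline
\end{tabular}
\end{center}
\end{table}

Summing the $J/\psi$ channels with their LO weights gives
\begin{equation}
K_{J/\psi J/\psi}=K_{\Upsilon\Upsilon}=\frac{2653}{113328}\,I_W=0.0187 .
\end{equation}
This is about 80 times smaller than the coefficient $\pi^2C_F^2/12$ for an open color-singlet quark pair. One reason is that the two terms in Eq.~(\ref{Keq}), $2/9$ and $-5/18$, nearly cancel in the dominant tensor channel. In that channel Fermi statistics alone forces $\tilde C=-C_1$. The value $K=I_W/36$ therefore holds for any short-distance source of a spin-2, S-wave $J/\psi$ pair.

The scalar channel behaves differently. Its singlet source is small compared with its octet source, so octet conversion matters much more. For $\alpha_s=0.3$ and $\beta=0.5$, the singular term changes the scalar threshold contribution by $-32\%$ and the spin sum by $+0.7\%$.

For the $B_c$ family, the LO threshold ratio is
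\begin{equation}
\hat\sigma(B_c\bar B_c):\hat\sigma(B_c\bar B_c^*):\hat\sigma(B_c^*\bar B_c^*)=961:0:787
\end{equation}
for every mass ratio. The mixed channel has no S-wave source, and Eq.~(\ref{main}) does not apply to it.

The coefficients $K$ are exact properties of the fixed-order expansion. The range in which they dominate the NNLO correction is narrow for charmonium, and less singular terms may be larger at realistic $\beta$. The expansion also does not describe resonances or the region $\beta\lesssim v$.

\section{Summary}

We have derived the LO amplitudes for gluon fusion into S-wave meson pairs, for all polarizations and quark masses, in Eqs.~(\ref{T2})--(\ref{ann}). With them we have obtained the leading NNLO threshold singularity, Eq.~(\ref{main}). The one-loop Coulomb term is imaginary, and it vanishes for equal masses. At two loops a real term $\alpha_s^2/\beta^2$ survives. It is small in the spin-summed $J/\psi$ and $\Upsilon$ rates, but has a coefficient of order one in the scalar channel of vector pairs. These results also provide an analytic check for a future complete NNLO calculation.

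\section*{Appendix}

\subsection*{1. The Born amplitudes}

For a singlet final state, the graphs in which the incoming gluons fuse vanish. We write the exchanged gluon as $U(N_c)$ minus $U(1)$. The $U(N_c)$ part has one color loop for each meson, and both incoming gluons must attach to the same loop.

Let $a_{XY}$ be $\kappa^2$ times the sum of Abelian graphs in which gluon 1 couples to the charge of loop $X$ and gluon 2 to that of loop $Y$. The QED amplitude is $a_{\rm QED}=a_{AA}+a_{BB}+a_{AB}+a_{BA}$. After removing the factor $\delta^{ab}/(4N_c)$,
\begin{equation}
T=N_c(a_{AA}+a_{BB})-a_{\rm QED}/N_c=2C_F\,a_{\rm QED}-N_c(a_{AB}+a_{BA}).
\label{dec}
\end{equation}
We use spinors of mass $m$, so the two bound states supply $|R(0)|^2/(8\pi M)$. The normalization of the gluon polarizations supplies $1/2$. These factors give Eq.~(\ref{norm}).

We use second-order fermion rules \cite{Morgan} and background Feynman gauge \cite{Abbott}. Put $n_i=\slashed\epsilon_i\slashed k_i/2$ and $g_i=p+n_i/x$. On the $b$ line:
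\begin{itemize}
\item Gluon $i$ gives $g_i/(k_i\cdot P)$ on the left of the exchange vertex, or $g_i/(k_i\cdot P')$ on its right.
\item Two gluons on the same side give $-\frac x{2y}\,(g_1g_2/\omega_-+g_2g_1/\omega_++\epsilon_1\cdot\epsilon_2/x)$.
\end{itemize}
On the $c$ line, $x\leftrightarrow y$ and the charge is reversed. The exchanged gluon has virtuality $4x^2$, $-4xy$ or $4y^2$ when 0, 1 or 2 gluons are absorbed on its $b$ side. Absorption on the exchanged gluon itself gives $\gamma^\mu\to-2[n_i,\gamma^\mu]$, and the seagull is $-2\epsilon_1\cdot\epsilon_2$. Both are multiplied by the charges, which are $+1$ for loop $A$ and $-1$ for loop $B$.

Let $\Omega=\gamma^\mu\otimes\gamma_\mu$. Let $\ell_i$ and $r_i$ multiply the $b$ line by $n_i$ from the left and from the right, and put $\delta_i=\ell_i-r_i$. A prime interchanges the two lines. Lorentz invariance gives $\delta_i'\Omega=-\delta_i\Omega$. The graphs then sum to
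\begin{align}
4a_{AB}&=\frac{\Delta_{12}}{\omega_-^2}-\frac{\cal K}{2\kappa\omega_-}+\frac{\{\delta_1,\delta_2\}\Omega}{4\kappa}+\frac{\epsilon_1\cdot\epsilon_2}2\,\Omega,\nonumber\\
4a_{\rm QED}&=\frac{\Delta_{12}}{\omega_-^2}+\frac{\Delta_{21}}{\omega_+^2}+\frac1D\Big[\Gamma-\frac{2\eta^2p^2}\kappa\Omega-\eta p\Big(\frac\Theta y-\frac{\Theta'}x\Big)+{\cal R}\Big],
\label{graphs}
\end{align}
where
\begin{align}
\Delta_{ij}&=(p+\ell_i+\ell_i')(p+r_j+r_j')\Omega,\qquad \Theta=(\ell_1+r_1+\ell_2+r_2)\Omega,\nonumber\\
{\cal K}&=[p\eta(\delta_2-\delta_1)+x(\ell_1\delta_2-r_2\delta_1)+y(\ell_1'\delta_2'-r_2'\delta_1')]\Omega,\nonumber\\
\Gamma&=(\ell_1\ell_2'+\ell_2\ell_1'+r_1r_2'+r_2r_1')\Omega .
\end{align}

In the chiral basis $n_1={\rm diag}(0,\sigma_+)$, with $\sigma_\pm=\sigma_x\pm i\sigma_y$. For $J_z=2$ we have $n_2={\rm diag}(-\sigma_+,0)$, so that $n_1n_2=0$ and ${\cal R}=0$. For $J_z=0$ we have $n_2={\rm diag}(0,\sigma_-)$, $\epsilon_1\cdot\epsilon_2=-2$ and $n_1\gamma^\mu n_2=n_2\gamma^\mu n_1=0$. In this case $n_1n_2$ and $n_2n_1$ equal ${\rm diag}(0,2\pm2\sigma_z)$. With $n_z={\rm diag}(0,\sigma_z)$ and $\Xi=\{n_z,\gamma^\mu\}\otimes\gamma_\mu$,
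\begin{equation}
{\cal R}=-\frac{2x}y(\Omega+\zeta\Xi)-\frac{2y}x(\Omega+\zeta\Xi')+2D\Big(\frac{x^2}y+\frac{y^2}x\Big)\Omega .
\end{equation}

The spinors are $u=(h_-\chi,h_+\chi)$ and $v=(h_+\chi',-h_-\chi')$, with $h_\pm=\sqrt{1\pm\bm P\cdot\bm\sigma}$. They obey $h_+h_-=m$ and $h_\pm\bm\sigma h_\mp=\bm\Sigma\pm i\bm\Sigma\times\bm P$. Define
\begin{equation}
e=\omega_-\Sigma_++pZ,\qquad f=\omega_+\Sigma_+-pZ,\qquad Z_\pm=Z\pm ip\Sigma_y .
\end{equation}
The $(0,z,+,-)$ components of the currents $\bar u\cdots v$ are
\begin{equation}
\begin{array}{lll}
&\gamma=-2(0,Z,\Sigma_+,\Sigma_-),&\{n_z,\gamma\}=2(ip\Sigma_y,-m,-G,-G^\dagger),\\
&n_1\gamma=(e,e,0,-2m-2Z_+),&\gamma n_1=(-f,-f,0,2Z_--2m),\\
J_z=2:\ &n_2\gamma=(f,-f,0,2m+2Z_-),&\gamma n_2=(-e,e,0,2m-2Z_+),\\
&n_1\gamma n_2=(0,0,0,4e),&n_2\gamma n_1=(0,0,0,4f),\\
J_z=0:&n_2\gamma=(f^\dagger,-f^\dagger,2Z_+-2m,0),\quad&\gamma n_2=(-e^\dagger,e^\dagger,-2m-2Z_-,0).
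\end{array}
\label{currents}
\end{equation}
We contract them with $X\cdot Y=X^0Y^0-X^zY^z-\frac12(X^+Y^-+X^-Y^+)$. Writing $O=\bm\Sigma\cdot\bm\Sigma'$, we find $\Omega=-4O$, $\Xi=4(\zeta O-mZ'-ZQ')$ and
\begin{equation}
\begin{array}{c|c|c}
&J_z=2&J_z=0\\\hline
\Delta_{12}/4&m^2\Sigma_+\Sigma_+'&-\omega_-^2O-\omega_-(SZ'+ZS')-SS'\\
-{\cal K}/8&\ \omega_-\Sigma_+\Sigma_+'+p(x\Sigma_+Z'+yZ\Sigma_+')\ &\omega_-O+xSZ'+yZS'\\
\{\delta_1,\delta_2\}\Omega&-16\Sigma_+\Sigma_+'&-16O\\
\Theta/8&pO-\Sigma_+Q'&pO-\Sigma_xQ'-m\Sigma_x'\\
\Gamma/8&\Sigma_+\Sigma_+'-GG'&m^2O+QQ'-m^2=-4m^2\Pi
\end{array}
\end{equation}
Interchanging the gluons gives $\Delta_{21}$ and $a_{BA}$ from $\Delta_{12}$ and $a_{AB}$ by $\omega_-\to\omega_+$ and $Z,Z'\to-Z,-Z'$, with $S$ and $\Sigma_+$ fixed.

We insert the table in Eq.~(\ref{graphs}) and use $p\Sigma_x=Q-\zeta Z$. All terms in $O$ cancel. For $J_z=2$,
\begin{align}
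a_{AB}&=\frac{m^2\Sigma_+\Sigma_+'}{\omega_-^2}+\frac p{\omega_-}\Big(\frac{\Sigma_+Z'}y+\frac{Z\Sigma_+'}x\Big),\nonumber\\
a_{\rm QED}&=\sum_\pm\frac{m^2\Sigma_+\Sigma_+'}{\omega_\pm^2}+\frac2D\Big[\Sigma_+\Sigma_+'-GG'+\eta p\Big(\frac{\Sigma_+Q'}y-\frac{Q\Sigma_+'}x\Big)\Big],
\end{align}
and for $J_z=0$,
\begin{align}
a_{AB}&=-\frac{SS'}{\omega_-^2}+\frac1{\omega_-}\Big(\frac xySZ'+\frac yxZS'\Big),\nonumber\\
a_{\rm QED}&=-\sum_\pm\frac{SS'}{\omega_\pm^2}+\frac2D\Big[-4m^2\Pi+\eta\Big(\frac{SQ'}y-\frac{QS'}x\Big)\Big].
\end{align}
Equation~(\ref{dec}) now gives Eqs.~(\ref{T2}) and (\ref{T0}).

In the projection on $|\tilde1\rangle$, each quark line is a color singlet. Only the graphs with one incoming gluon on each line survive, again with color factor $\delta^{ab}/(4N_c)$. At rest they give
\begin{equation}
\tilde C=\tfrac14\big[\{n_1,\gamma^\mu\}\otimes\{n_2,\gamma_\mu\}+(1\leftrightarrow2)\big].
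\end{equation}
By Eq.~(\ref{currents}), this is $0$ for $J_z=2$ and $-4$ for $J_z=0$.

The same graphs, with each line forming one meson, give Eq.~(\ref{ann}). Only pseudoscalars are produced. A line of momentum $P$ supplies a constant times $\pm(\epsilon_i\,k_i\cdot P-k_i\,\epsilon_i\cdot P)/(k_i\cdot P)$, where the sign is the chirality of $n_i$. The exchanged gluon has virtuality $-(\omega_\pm^2+p^2)$. The constant follows from the threshold value $-{\cal X}\tilde C=8\Pi$.

\subsection*{2. The Coulomb integrals}

The separation of the pair $a$ is $\bm R_a=\bm w\tau+\bm\xi_a(\tau)$. For $\tau_1<\tau_2$, the vectors $\bm R_a(\tau_2)/\tau_2$ and $\bm R_b(\tau_1)/\tau_1$ are Gaussian with mean $\bm w$. Their variances per component are $1/(\mu_a\tau_2)$ and $1/(\mu_b\tau_1)$, and their covariance is $\gamma/\tau_2$, with $\gamma=\gamma_{ab}$.

We use $1/|\bm X|=2\pi\int_0^\infty d\nu\,(2\pi\nu)^{-3/2}e^{-\bm X^2/2\nu}$ for each factor. The average adds the two parameters $\nu$ to the two variances. Calling the sums $A/\tau_2$ and $B/\tau_2$, and putting $\Delta=AB-\gamma^2$, we get
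\begin{equation}
\Big\langle\frac1{R_a(\tau_2)R_b(\tau_1)}\Big\rangle=\frac1{2\pi\tau_1}\int_{1/\mu_a}^\infty\! dA\int_{\tau_2/(\mu_b\tau_1)}^\infty\frac{dB}{\Delta^{3/2}}\,
\exp\Big[-\frac{w^2\tau_2(A+B-2\gamma)}{2\Delta}\Big].
\end{equation}
The $\tau_1$ integral gives $\ln(\mu_bB)$, with $B>1/\mu_b$. The $\tau_2$ integral gives $2\Delta/[w^2(A+B-2\gamma)]$. Since $B(A+B-2\gamma)=\Delta+(B-\gamma)^2$,
\begin{equation}
\int_{1/\mu_a}^\infty\frac{dA}{\sqrt\Delta\,(A+B-2\gamma)}=\frac2{B-\gamma}\arctan\frac{B-\gamma}{\sqrt{B/\mu_a-\gamma^2}} .
\end{equation}
This yields Eq.~(\ref{L}).

The separate terms diverge at late times, so we give them a common cutoff on $\tau_2$. Because $\sum_as_a=0$, the summed integrand falls as $B^{-3/2}\ln B$, and the cutoff can be removed. To continue to real velocity, take $w=2\beta e^{-i\phi}$ and rotate $\tau\to e^{i\phi}\tau$, with $\phi$ running from $0$ to $\pi/2$. Then ${\rm Re}(w^2\tau)>0$ until the physical limit is reached, so the powers of $w$ continue directly.

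In the remaining integrals, only $R_a$ depends on $\bm w$, and the Gaussian fluctuations are isotropic. We may therefore average over the direction of $\bm w$. This replaces $1/R_a$ by $1/\max(w\tau,\sqrt\tau X_a)$, where $X_a=|\bm\xi_a|/\sqrt\tau$ has a distribution independent of $\tau$. Elementary integration gives, for a large cutoff $\tau_c$,
\begin{gather}
\int_0^{\tau_c}\frac{d\tau}{\max(w\tau,\sqrt\tau X)}=\frac1w\Big(2+\ln\frac{w^2\tau_c}{X^2}\Big),\nonumber\\
\int_0^\infty d\tau\sqrt\tau\Big[\frac1{\max(w\tau,\sqrt\tau X)}-\frac1{w\tau}\Big]=-\frac X{w^2}.
\end{gather}
Since $X_a^2$ scales as $1/\mu_a$, the first identity gives $w\int d\tau\langle W\rangle=\sum_as_a\ln\mu_a=\ln4\kappa$.

The term subtracted in the second identity cancels in the sum over $a$. Let $\bm X$ and $\bm X'$ be standard Gaussian three-vectors with correlation $\rho$. Their moments are \cite{Kibble}
\begin{equation}
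\langle|\bm X|^j|\bm X'|^k\rangle=\langle|\bm X|^j\rangle\langle|\bm X'|^k\rangle\;{}_2F_1\big(-\tfrac j2,-\tfrac k2;\tfrac32;\rho^2\big),
\end{equation}
with $\langle|\bm X|\rangle=\sqrt{8/\pi}$ and $\langle|\bm X|^{-1}\rangle=\sqrt{2/\pi}$. At equal times, $\bm\xi_a$ and $\bm r_{12}$ have squared correlation $\rho_a^2$. Taking $j=k=1$ gives half of Eq.~(\ref{Ipsi}). For $I_Y$ we put $\tau_1=z^2\tau_2$, so that the correlation is $z\rho_a$. Taking $j=1$ and $k=-1$ gives half of Eq.~(\ref{IY}). The pair (34) supplies the other half in both cases.

Finally we evaluate Eq.~(\ref{IW}). For $a=b$, the connected correlator is the second-order coefficient of the logarithm of the two-body Coulomb wave function at the origin, $\ln\Gamma(1+\alpha/w)$. Hence
\begin{equation}
\frac8\pi\int_0^1\frac{dz}z\ln\frac1z\Big[\frac{\arccos z}{1-z^2}-{\rm arccot}\,z\Big]=\frac{\pi^2}{12}.
\end{equation}
The rest is integrated term by term with $\int_0^1z^{n-1}\ln(1/z)\,dz=1/n^2$. Using $\sum_n(-1)^n/(2n+1)^3=\pi^3/32$ and ${\rm Li}_2(\frac12)=\pi^2/12-\frac12\ln^22$, we obtain the second line of Eq.~(\ref{IW}).

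\begin{thebibliography}{99}
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{BFP} V.~Barger, S.~Fleming and R.~J.~N.~Phillips, Phys. Lett. B {\bf 371}, 111 (1996).
\bibitem{Qiao} C.-F.~Qiao, Phys. Rev. D {\bf 66}, 057504 (2002).
\bibitem{Baranov} S.~P.~Baranov, Phys. Rev. D {\bf 55}, 2756 (1997).
\bibitem{QSS} C.-F.~Qiao, L.-P.~Sun and P.~Sun, J. Phys. G {\bf 37}, 075019 (2010).
\bibitem{LZC} R.~Li, Y.-J.~Zhang and K.-T.~Chao, Phys. Rev. D {\bf 80}, 014020 (2009).
\bibitem{HK} Z.-G.~He and B.~A.~Kniehl, Phys. Rev. Lett. {\bf 115}, 022002 (2015).
\bibitem{LPSS} J.-P.~Lansberg, C.~Pisano, F.~Scarpa and M.~Schlegel, Phys. Lett. B {\bf 784}, 217 (2018); Erratum, {\bf 791}, 420 (2019).
\bibitem{HJKrel} Z.-G.~He, X.-B.~Jin and B.~A.~Kniehl, Phys. Rev. D {\bf 109}, 094013 (2024).
\bibitem{SHC} L.-P.~Sun, H.~Han and K.-T.~Chao, Phys. Rev. D {\bf 94}, 074033 (2016).
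\bibitem{HJK} Z.-G.~He, X.-B.~Jin and B.~A.~Kniehl, Phys. Rev. D {\bf 111}, 094040 (2025).
\bibitem{HJKups} Z.-G.~He, X.-B.~Jin and B.~A.~Kniehl, arXiv:2611.16686.
\bibitem{CCQ} Z.-Q.~Chen, L.-B.~Chen and C.-F.~Qiao, arXiv:2402.05397.
\bibitem{CYQ} Z.-Q.~Chen, H.~Yang and C.-F.~Qiao, arXiv:2005.07317.
\bibitem{HKRS} L.~A.~Harland-Lang, V.~A.~Khoze, M.~G.~Ryskin and W.~J.~Stirling, Eur. Phys. J. C {\bf 71}, 1714 (2011).
\bibitem{BCFMS} M.~Beneke, M.~Czakon, P.~Falgari, A.~Mitov and C.~Schwinn, arXiv:0911.5166.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{Kato} T.~Kato, Commun. Pure Appl. Math. {\bf 10}, 151 (1957).
\bibitem{T4c} H.-F.~Zhang and Y.-Q.~Ma, arXiv:2009.08376; see also arXiv:2510.02085.
\bibitem{Morgan} A.~G.~Morgan, Phys. Lett. B {\bf 351}, 249 (1995).
\bibitem{Abbott} L.~F.~Abbott, Nucl. Phys. B {\bf 185}, 189 (1981).
\bibitem{Kibble} W.~F.~Kibble, Sankhy\=a {\bf 5}, 137 (1941).
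\end{thebibliography}

\end{document}
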